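\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{\bf Generalized complex structures and holomorphic groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We show that every generalized complex manifold is real analytic up to a $B$-field, and that its Hitchin groupoid, when it exists, is the restriction of a holomorphic presymplectic groupoid over a Stein manifold. The latter can be chosen symplectic exactly when a class in $KO$-theory vanishes. This always happens in dimension at most six, and can fail in every higher even dimension.
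\end{abstract}

\tableofcontents

\section{Introduction}

A generalized complex structure \cite{Hi,Gu} on a manifold $M$ has an underlying real Poisson bivector $\pi$. When $\pi$ is integrable, Crainic \cite{Cr} showed that its symplectic groupoid $(\Sigma,\omega)$ becomes a \emph{Hitchin groupoid}: it acquires a multiplicative $(1,1)$-tensor $J$ such that $\omega_J=\omega(J\cdot,\cdot)$ is a closed 2-form and $\omega+J^*\omega$ comes from the base. For holomorphic Poisson manifolds $J$ is a complex structure \cite{LSX}. In general it is not, and one wants to know in what sense $\Sigma$ is still holomorphic. Crainic also asked how $\Sigma$ is related to Weinstein's integration of complex Lie algebroids \cite{We}, which proceeds by analytic continuation and therefore assumes real analyticity.

The strongest answer so far is due to Bailey and Gualtieri \cite{BG}. Using Bailey's local normal form \cite{Ba}, they prove that $\Sigma$ is Morita equivalent to a holomorphic symplectic groupoid, built over a disjoint union of charts. Holomorphic normal forms on larger sets are known near certain branes \cite{BCL}, and a formal version of the holomorphic structure appears in \cite{Qi}. In this paper we replace the charts by one complex manifold containing $M$, and the Morita equivalence by an inclusion.

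We first prove that every generalized complex manifold is globally real analytic up to a $B$-field (Theorem \ref{analytic}). For symplectic manifolds this is a theorem of Kutzschebauch and Loose \cite{KL}. It follows that $M$ is a transversal in a Stein manifold $X$ with a holomorphic Dirac structure (Theorem \ref{model}). Neither result assumes that $\pi$ is integrable. When it is, $(\Sigma,i\omega-\omega_J)$ is the restriction to $M$ of a holomorphic presymplectic groupoid over $X$ (Theorem \ref{main}). In particular Weinstein's construction always applies, and $\Sigma$ is a restriction of the groupoid it produces.

One would like $X$ to be Poisson and the groupoid to be symplectic. We show that this can be achieved if and only if a class $\kappa$, lying in a quotient of $KO^{-2}(M)$, is zero. The class vanishes whenever $\dim M\leq 6$. It is nonzero for explicit integrable examples in every even dimension $\geq 8$, and these are compact from dimension $12$ on (Theorem \ref{dimension}). A closed 3-form twist is allowed throughout.

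Section 2 contains the results that do not involve groupoids. Its main tool is the spray construction of \cite{CM,FM}, combined with Whitney's method for patching atlases (see \cite{Hir}). Section 3 recalls the groupoids we need, proves the integration theorem, and closes with some remarks.

\section{Generalized complex structures and their holomorphic models}

\subsection{Dirac structures and dual pairs}

Forms are complex valued unless they are called real. A \textbf{Dirac structure} on $M$ will mean a Lagrangian subbundle $L\subset T_\C M\oplus T^*_\C M$ together with a closed 3-form $H$, its \textbf{twist}, such that $\Gamma(L)$ is closed under
\[ [(V,\xi),(W,\eta)]=([V,W],\ \mathcal{L}_V\eta-\iota_Wd\xi+\iota_W\iota_VH). \]
We write $\rho$ and $u$ for the projections of $L$ to $T_\C M$ and $T^*_\C M$. For a 2-form $B$ and a map $f$ into $M$, put
\[ e^BL=\{(v,\xi+\iota_vB):(v,\xi)\in L\},\qquad f^!L=\{(v,f^*\xi):(f_*v,\xi)\in L\}. \]
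The first is a Dirac structure with twist $H-dB$. The second is one with twist $f^*H$, provided that $\rho(L)$ and the image of $f_*$ span $T_\C M$. \emph{An equality of Dirac structures includes the equality of their twists.}

Let $A_L=\{\alpha\in L:\rho(\alpha)\in TM\}$. We call $L$ \textbf{elliptic} if $TM+\rho(L)=T_\C M$. Then $A_L$ is a real Lie algebroid of rank $\dim M$. A submanifold $j:N\to M$ is \textbf{transverse} to an elliptic $L$ if $TN+\rho(A_L)=TM$ along $N$. In that case $j^!L$ is elliptic and $A_{j^!L}\cong\rho^{-1}(TN)\subset A_L$.

A \textbf{generalized complex structure} is a Dirac structure with real twist and no nonzero real elements. It is the $+i$-eigenbundle of an orthogonal complex structure on $TM\oplus T^*M$, and in the notation of \cite{Cr} (where $H=0$) we have
\begin{equation}\label{matrix}
\mathcal{J}=\begin{pmatrix}a&\pi^\sharp\\ \sigma_\sharp&-a^*\end{pmatrix},\qquad
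A_L=\{(\pi^\sharp\xi,\ i\xi-a^*\xi):\xi\in T^*M\}.
\end{equation}
So $L$ is elliptic, and $\im u$ identifies $A_L$ with the cotangent algebroid of $\pi$. The \textbf{type} of $L$ at a point is $\dim(L\cap T^*_\C M)$, which is half the corank of $\pi$. We assume $M$ connected, so the type has constant parity.

A holomorphic Dirac structure $D$ on a complex manifold $X$, with holomorphic twist $\Phi$, is defined in the same way using $T^{1,0}X$. It gives an elliptic Dirac structure $L_D=D\oplus T^{0,1}X$. We call $D$ \textbf{Poisson} if it is the graph of a bivector (twisted Poisson, if $\Phi\neq0$).

\begin{definition}
A \textbf{dual pair} from $(M_1,L_1)$ to $(M_2,L_2)$ is a possibly non-Hausdorff manifold $P$ of dimension $\dim M_1+\dim M_2$, with submersions $s:P\to M_1$, $t:P\to M_2$ and a 2-form $\Omega$, such that
\[ t^!L_2=e^\Omega s^!L_1 \]
and $\ker ds\cap\ker dt\cap\ker\Omega$ contains no nonzero real vector.
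\end{definition}

Dual pairs can be enlarged. Given submersions $r_k:X_k\to M_k$ and 2-forms $C_k$ on $X_k$,
\begin{equation}\label{enlarge}
P'=X_2\times_{M_2}P\times_{M_1}X_1,\qquad \Omega'=\Omega+t^*C_2-s^*C_1
\end{equation}
is a dual pair from $e^{C_1}r_1^!L_1$ to $e^{C_2}r_2^!L_2$. The last condition holds because a vector killed by both projections of $P'$ has the form $(0,v,0)$, and its contraction with $\Omega'$ is the pull-back of $\iota_v\Omega$.

The next two lemmas are complex versions of known facts about real Dirac structures \cite{CM,FM,BLM}.

\begin{lemma}\label{flow}
Let $C_\tau$ be closed 2-forms with $C_0=0$, and let $(V_\tau,\lambda_\tau)$ be sections of $e^{C_\tau}L$ with $V_\tau$ real. Wherever the flow $\phi_\tau$ of $V_\tau$ is defined,
\[ \phi_\tau^!e^{C_\tau}L=e^{B_\tau}L,\qquad\text{where } B_0=0,\quad \dot B_\tau=\phi_\tau^*(d\lambda_\tau-\iota_{V_\tau}H+\dot C_\tau). \]
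\end{lemma}

\begin{proof}
For $w\in\Gamma(L)$, the derivative of $e^{-B_\tau}\phi_\tau^*e^{C_\tau}w$ is $e^{-B_\tau}\phi_\tau^*[(V_\tau,\lambda_\tau),e^{C_\tau}w]$. It lies in $e^{-B_\tau}\phi_\tau^!e^{C_\tau}L$, so this subbundle is independent of $\tau$. The twists agree because $d\dot B_\tau=-\phi_\tau^*\mathcal{L}_{V_\tau}H$.
\end{proof}

\begin{lemma}\label{spray}
Let $L$ be an elliptic Dirac structure on $M$.
\begin{enumerate}
\item[(i)] A neighbourhood $P$ of the zero section in $A_L$ is a dual pair from $L$ to $L$, with $s$ the bundle projection. The zero section is also a section of $t$, and it pulls $\Omega$ back to zero.
\item[(ii)] If $j:N\to M$ is a transverse submanifold, then on a neighbourhood of $N$ there are a submersive retraction $r$ onto $N$ and a 2-form $C$ such that $j^*C=0$ and $L=e^Cr^!j^!L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a connection on $A_L$. For $\alpha\in A_L$, let $V_\alpha$ be the horizontal lift of $\rho(\alpha)$ and let $\lambda_\alpha=s^*u(\alpha)$. Then $(V,\lambda)$ is a section of $s^!L$, and $V$ is real and vanishes on the zero section. Near that section, Lemma \ref{flow} gives $t^!L=e^\Omega s^!L$ with
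\[ t=s\circ\phi_1,\qquad \Omega=\int_0^1\phi_\tau^*(d\lambda-\iota_Vs^*H)\,d\tau. \]
Along the zero section, $TA_L=TM\oplus A_L$ and $d\phi_\tau(v,\alpha)=(v+\tau\rho(\alpha),\alpha)$. Hence $\Omega$ vanishes on $TM$, and
\[ ds(v,\alpha)=v,\qquad dt(v,\alpha)=v+\rho(\alpha),\qquad \Omega((0,\alpha),(v,0))=u(\alpha)(v). \]
So the three kernels have no common nonzero real vector along the zero section, and hence none near it. This proves (i).

For (ii), choose a subbundle $E\subset A_L|_N$ that $\rho$ maps isomorphically onto a complement of $TN$. Then $t|_E$ identifies a neighbourhood of $N$ in $E$ with one in $M$. Pull back $t^!L=e^\Omega s^!L$ to $E$, and take $r=s|_E$ and $C=\Omega|_E$.
\end{proof}

For holomorphic Poisson structures, the following observation is used in \cite{BG,BGZ}.

\begin{lemma}\label{NN}
Let $D_1,D_2$ be holomorphic Dirac structures on $X_1,X_2$, and let $P$ be a dual pair from $L_{D_1}$ to $L_{D_2}$. Then
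\[ \mathcal{K}=\{v\in T_\C P:\ s_*v\in T^{0,1}X_1,\ t_*v\in T^{0,1}X_2,\ \iota_v\Omega=0\} \]
is the $(0,1)$-bundle of a complex structure on $P$ for which $s$, $t$ and $\Omega$ are holomorphic.
\end{lemma}

\begin{proof}
Let $n_k=\dim_\C X_k$ and $n=n_1+n_2$. The bundle $t^!L_{D_2}=e^\Omega s^!L_{D_1}$ has rank $2n$. It contains the subbundles
\[ \{(v,\iota_v\Omega):s_*v\in T^{0,1}X_1\}\quad\text{and}\quad\{(v,0):t_*v\in T^{0,1}X_2\}, \]
of corank $n_1$ and $n_2$. Their intersection is $\mathcal{K}$, so $\dim\mathcal{K}\geq n$. A real vector in $\mathcal{K}$ is killed by $ds$, $dt$ and $\Omega$, so $\mathcal{K}\cap\overline{\mathcal{K}}=0$. Therefore $\mathcal{K}$ is a subbundle of rank $n$.

The first two conditions defining $\mathcal{K}$ are preserved by brackets. So is the third, since for $v,w\in\Gamma(\mathcal{K})$ we have $\iota_{[v,w]}\Omega=-\iota_w\iota_v(s^*\Phi_1-t^*\Phi_2)=0$. Now apply the Newlander--Nirenberg theorem. The maps $s,t$ are holomorphic by construction. The form $\Omega$ is holomorphic because it has type $(2,0)$ and $d\Omega$ has type $(3,0)$.
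\end{proof}

\subsection{Making the structure analytic}

Analytic means real analytic, and analytic atlases are compatible with the given smooth structure. A Dirac structure is analytic if both the subbundle and the twist are.

\begin{theorem}\label{analytic}
For every generalized complex structure $L$ on $M$ there are an analytic atlas on $M$ and a real 2-form $B$, exact if $H=0$, such that $e^BL$ is analytic.
\end{theorem}

The local statement follows from Bailey's theorem \cite{Ba}: near each point, some $e^BL$ is the product of a symplectic structure and a holomorphic Poisson structure. The task is to patch these local atlases. We use the following classical facts about an analytic manifold $M$ \cite{Ca,Gr,Hir,Fo}.
\begin{enumerate}
\item[(A1)] $M$ embeds analytically in some $\R^q$. Analytic maps, and analytic sections of analytic vector bundles, are dense in the strong $C^r$ topologies.
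\item[(A2)] The sheaves of analytic forms have no higher cohomology. Consequently a smooth form with analytic differential is the sum of an analytic form and an exact one.
\item[(A3)] $M$ has a complexification, and analytic objects extend holomorphically to a neighbourhood of $M$ in it. Every closed totally real smooth submanifold of a complex manifold has a basis of Stein neighbourhoods.
\end{enumerate}
In particular, an analytic Dirac structure $L$ extends to a holomorphic one $D$ on a complexification $j:M\to X$. The isomorphism $T_\C M\cong T^{1,0}X|_M$ gives $j^!L_D=L$. If $L$ is elliptic, it also shows that $M$ is transverse to $L_D$.

\begin{lemma}\label{anpair}
A Hausdorff dual pair $P$ between two analytic elliptic Dirac structures has an analytic atlas for which $s$, $t$ and $\Omega$ are analytic.
\end{lemma}

\begin{proof}
Let $(X_k,D_k)$ be the complexification of $(M_k,L_k)$. After shrinking $X_k$, Lemma \ref{spray}(ii) gives $L_{D_k}=e^{C_k}r_k^!L_k$ with $C_k|_{M_k}=0$. By Lemma \ref{NN}, the enlargement (\ref{enlarge}) is a complex manifold on which $s,t,\Omega'$ are holomorphic. Moving along the fibres of $r_1$ and $r_2$ shows that $(s,t):P'\to X_1\times X_2$ is transverse to the analytic submanifold $M_1\times M_2$. Its preimage $P$ is therefore an analytic submanifold of $P'$, and $\Omega'|_P=\Omega$.
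\end{proof}

Fix a generalized complex structure $L$. A \textbf{gauge} on an open set is a pair $(\mathcal{A},B)$, where $\mathcal{A}$ is an analytic atlas and $B$ is a complex 2-form such that $e^BL$ is analytic. Two gauges are \textbf{compatible} if their atlases are equivalent and their forms differ by an analytic form. Pairwise compatible gauges $(\mathcal{A}_k,B_k)$ can be glued to one that is compatible with all of them. Indeed, the atlases glue, (A2) gives $B_k-B_l=C_k-C_l$ with $C_k$ analytic, and we take $B=B_k-C_k$.

\begin{lemma}\label{patch}
For $k=1,2$, let $(\mathcal{A}_k,B_k)$ be a gauge on a neighbourhood $U_k$ of a compact set $Z_k$. Then some neighbourhood of $Z_1\cup Z_2$ has a gauge that is compatible with $(\mathcal{A}_1,B_1)$ near $Z_1$.
\end{lemma}

\begin{proof}
Let $W=U_1\cap U_2$, and let $(P,s,t,\Omega)$ be the dual pair of Lemma \ref{spray}(i) for $L|_W$. With the form $\Omega'=\Omega+t^*B_2-s^*B_1$, it is a dual pair from $e^{B_1}L$ to $e^{B_2}L$. By Lemma \ref{anpair}, $P$ has an atlas for which $\Omega'$, $s:P\to(W,\mathcal{A}_1)$ and $t:P\to(W,\mathcal{A}_2)$ are analytic.

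Approximate the zero section by an analytic map $g:(W,\mathcal{A}_1)\to P$. Then $b=g\circ(s\circ g)^{-1}$ is an analytic section of $s$, as $C^1$-close to zero as we wish. Let $\chi$ be a smooth function with compact support in $W$, equal to $1$ on a neighbourhood $O$ of $Z_1\cap Z_2$. Put
\[ \phi=t\circ(\chi b),\qquad \Theta=(\chi b)^*\Omega. \]
For $b$ small, $\phi$ is a compactly supported diffeomorphism of $W$. The form $\Theta$ also has compact support, and $\phi^!L=e^\Theta L$. Extend $\phi$ by the identity and $\Theta$ by zero. Then $(\phi^*\mathcal{A}_2,\phi^*B_2+\Theta)$ is a gauge on $U_2$, because $e^{\phi^*B_2+\Theta}L=\phi^!e^{B_2}L$.

On $O$, the map $\phi=t\circ b$ is analytic from $\mathcal{A}_1$ to $\mathcal{A}_2$, and $\phi^*B_2+\Theta-B_1=b^*\Omega'$ is analytic. So the new gauge is compatible with $(\mathcal{A}_1,B_1)$ on $O$. Shrink $U_1,U_2$ around $Z_1,Z_2$ until their intersection lies in $O$, and glue.
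\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
Choose compact sets $Z_1,Z_2,\dots$ whose interiors cover $M$, each inside the domain of a gauge. Lemma \ref{patch} gives gauges near $Z_1\cup\dots\cup Z_n$, each compatible with the previous one near $Z_1\cup\dots\cup Z_{n-1}$. Their restrictions to the interiors of these unions glue to a gauge $(\mathcal{A},B)$ on $M$.

It remains to make $B$ real. Since $H$ is real, $d\im B$ is analytic. By (A2) and (A1), after changing $B$ by an analytic form we may assume that $B=B'+i\,d\gamma$, with $B',\gamma$ real and $\gamma$ as small as we wish in the strong $C^1$ topology. Then $L_\tau=e^{i\tau d\gamma}L$ is generalized complex for $0\leq\tau\leq1$. Let $(V_\tau,\lambda_\tau)$ be the section of $A_{L_\tau}$ with $\im\lambda_\tau=-\gamma$. For small $\gamma$, the $V_\tau$ are bounded in a complete metric, so their flow exists up to time $1$. Lemma \ref{flow} gives $\phi_1^!L_1=e^{B_1}L$ with $B_1$ real. Thus
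\[ e^{\phi_1^*B'+B_1}L=\phi_1^!e^BL \]
is analytic for $\phi_1^*\mathcal{A}$, and the form on the left is real. If $H=0$, this form has analytic differential. By (A2), we can subtract an analytic real form to make it exact.
\end{proof}

\subsection{Holomorphic models}

\begin{definition}
A \textbf{holomorphic model} of a generalized complex manifold $(M,L)$ consists of a complex manifold $X$, a holomorphic Dirac structure $D$ on $X$, and an embedding $j:M\to X$ transverse to $L_D$ with $j^!L_D=L$. It is a \textbf{Stein model} if $X$ is Stein, $M$ is closed and totally real in $X$, and $D$ is untwisted whenever $L$ is.
\end{definition}

The obstruction to making $D$ Poisson is topological. Let $F\to M$ be a complex vector bundle and $\Lambda\subset F\oplus F^*$ a Lagrangian subbundle. For another bundle $E$, we regard $\Lambda\oplus E$ and $\Lambda\oplus E^*$ as Lagrangians in $(F\oplus E)\oplus(F\oplus E)^*$. Choose $E$ with $F\oplus E\cong\C^N$. Then $\Lambda\oplus E^*$ is a map from $M$ to the Lagrangian Grassmannian $O(2N)/U(N)$, whose base point we take to be $(\C^N)^*$. Different choices become homotopic after adding trivial summands, so we obtain a class
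\[ \mu(\Lambda)\in[M,O/U]=KO^{-2}(M). \]
It is additive and homotopy invariant. In particular it is unchanged by $e^B$, and it vanishes on graphs of bivectors.

Let $h:K(M)\to KO^{-2}(M)$ be the homomorphism $h(E)=\mu(E\oplus0)$, and define
\[ \kappa(\Lambda)=[\mu(\Lambda)]\in KO^{-2}(M)/h(K(M)). \]
Since $E\oplus E^*$ carries a symplectic form, $h(E^*)=-h(E)$. Hence $\kappa(\Lambda)=0$ if and only if $\mu(\Lambda\oplus E)=0$ for some bundle $E$. The map $O/U\to BU$ induces a homomorphism $\nu:KO^{-2}(M)\to K(M)$, and
\begin{equation}\label{nu}
\nu\mu(\Lambda)=[\Lambda]-[F^*],\qquad \nu h(y)=y-y^*,\qquad \nu(x)^*=-\nu(x).
\end{equation}

\begin{theorem}\label{model}
Every generalized complex manifold $(M,L)$ has a Stein model. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $\kappa(L)=0$;
\item[(ii)] there is a holomorphic model with $D$ Poisson;
\item[(iii)] there is a Stein model with $D$ Poisson.
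\end{enumerate}
\end{theorem}

The cokernel of $h$ is a topological analogue of an odd Witt group (cf.\ \cite{Zi}). The next proposition is in the spirit of Ranicki's description of trivial formations \cite{Ra}.

\begin{proposition}\label{linear}
If $\kappa(\Lambda)=0$, there are a bundle $E$ and a continuous 2-form $C$ on $F\oplus E$, with $C|_F=0$, such that $e^C(\Lambda\oplus E)$ is the graph of a bivector.
\end{proposition}

\begin{proof}
Call $\Lambda$ \emph{good} if, for some $E$ and some 2-form $C$ on $F\oplus E$, the graph $\gr(C)$ meets $\Lambda\oplus E$ only in zero. This means that $e^{-C}(\Lambda\oplus E)$ is the graph of a bivector. Goodness is clearly preserved by automorphisms of $F$ and by the maps $e^B$.

It is also preserved by $e^\beta(v,\xi)=(v+\beta^\sharp\xi,\xi)$, for any bivector $\beta$. To see this, define a 2-form on $F\oplus E\oplus F\oplus F^*$ by
\begin{multline*}
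C'\big((v,e,w,\zeta),(v',e',w',\zeta')\big)\\
=C((w,e),(w',e'))+\zeta(v'-w')-\zeta'(v-w)+\zeta'(\beta^\sharp\zeta).
\end{multline*}
Suppose that $\iota_{(v,e,w,\zeta)}C'=(\xi,0,0,0)$ with $(v,\xi)\in e^\beta\Lambda$. Then $\zeta=\xi$, $w=v-\beta^\sharp\xi$ and $\iota_{(w,e)}C=(\xi,0)$. So $((w,e),(\xi,0))$ lies in $\gr(C)\cap(\Lambda\oplus E)=0$, and all components vanish. As $C'|_F=0$, the case $\beta=0$ shows that it suffices to prove that $\Lambda$ is good.

If $\Lambda\oplus E$ is good, then so is $\Lambda$. The same holds if $\Lambda\oplus E^*$ is good, by restricting the 2-form to the summands other than $E$. We may therefore assume that $F$ is trivial and that $\Lambda:M\to O(2N)/U(N)$ is homotopic to the base point.

By a theorem of Calder and Siegel \cite{CS}, homotopic maps from a finite-dimensional normal space to a finite complex with finite fundamental group are uniformly homotopic. (For compact $M$ this is not needed.) So there is a finite chain $F^*=\Lambda_0,\dots,\Lambda_r=\Lambda$ whose consecutive terms are uniformly close. Then $\Lambda_{k+1}=g_k\Lambda_k$, where $g_k:M\to O(2N,\C)$ is continuous and close to the identity. Such a map factors as $e^\beta e^Bg$ with $g$ an automorphism of $F$. Since $F^*$ is good, so is $\Lambda$.
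\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Take $B$ as in Theorem \ref{analytic}, and let $(X_0,D_0)$ be the complexification of $e^BL$. Extend the components $z_k$ of an analytic embedding $M\to\R^q$ to $X_0$. We can write $-B=\sum f_{kl}\,dz_k\wedge dz_l$ with smooth functions $f_{kl}$. Put
\[ X_1=X_0\times\C^r,\qquad \Theta=\sum w_{kl}\,dz_k\wedge dz_l,\qquad D_1=e^\Theta\pr^!D_0, \]
where the $w_{kl}$ are the coordinates of $\C^r$. If $H=0$, write instead $-B=\sum df_k\wedge dz_k$ and use the closed form $\Theta=\sum dw_k\wedge dz_k$. The graph $j:M\to X_1$ of $f$ is totally real and transverse to $L_{D_1}$, and $j^!L_{D_1}=e^{-B}e^BL=L$. A Stein neighbourhood of $j(M)$ is the required model.

(iii)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(i). By Lemma \ref{spray}(ii), $L_D|_M=e^C(L\oplus N)$, where $N$ is the complexified normal bundle. Also $L_D=D\oplus T^{0,1}X$. Hence $\kappa(L)=\kappa(D|_M)$, which is zero when $D$ is Poisson.

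(i)$\Rightarrow$(iii). Along $j(M)$ we have $F:=T^{1,0}X_1=T_\C M\oplus\C^r$ and $D_1=e^\Theta(e^BL\oplus\C^r)$. So $\kappa(D_1|_M)=0$, and Proposition \ref{linear} gives $E$ and $C$. By (A1) we may take $E$ to be an analytic subbundle of $M\times\C^l$. Let $e_\alpha$ be the coordinates of $\C^l$. Since $C|_F=0$, the form $C$ is the restriction to $F\oplus E$ of
\[ \sum de_\alpha\wedge\theta_\alpha+\sum c_{\alpha\beta}\,de_\alpha\wedge de_\beta,\qquad \theta_\alpha\in\Gamma(F^*). \]
Being the graph of a bivector is an open condition, so we may take $\theta_\alpha$ and $c_{\alpha\beta}$ analytic on $M$. Extend $E,\theta_\alpha,c_{\alpha\beta}$ holomorphically to $X_0$, shrinking it if necessary, and pull them back to $X_1$. On the total space $X_2$ of $E\to X_1$, put
\[ \vartheta=\sum e_\alpha\theta_\alpha+\sum c_{\alpha\beta}\,e_\alpha de_\beta,\qquad D_2=e^{d\vartheta}\pr^!D_1. \]
The form $\vartheta$ vanishes on the zero section, so $j$ followed by that section is again a model. At points of $M$ we have $D_2=e^C(D_1\oplus E)$. Hence $D_2$ is Poisson on a neighbourhood of $M$, which we choose to be Stein.
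\end{proof}

\subsection{The low-dimensional case}

\begin{theorem}\label{dimension}
\begin{enumerate}
\item[(i)] If $\dim M\leq6$, or if the type of $L$ is constant, then $\kappa(L)=0$.
\item[(ii)] In every even dimension $\geq8$ there is an untwisted generalized complex manifold with $\pi$ integrable and $\kappa(L)\neq0$. In dimension $\geq12$ it can be taken compact.
\end{enumerate}
\end{theorem}

We prove (i) here and (ii) in the next subsection. If the type is constant, then $E=\rho(L)$ is a subbundle and $L=e^C(E\oplus\operatorname{Ann}E)$ for some 2-form $C$. So $\mu(L)=h(E)$ and $\kappa(L)=0$. From now on we assume that the type is not constant.

\begin{lemma}\label{criterion}
Let $\dim M\leq6$. If $M$ is not a closed 6-manifold, then $\kappa(L)=0$. If it is, then $\kappa(L)=0$ provided that some $y\in K(M)$ satisfies
\[ \ch_1(L)=2\ch_1(y)\ \text{ in }H^2(M;\R),\qquad \int_M\big(\ch_3(L)-2\ch_3(y)\big)\in2\Z. \]
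\end{lemma}

\begin{proof}
The groups $\pi_k(O/U)$, $0\leq k\leq6$, are $\Z_2,0,\Z,0,0,0,\Z$. The fibration $O/U\to BU\to BO$ shows that $\nu$ is multiplication by $2$ on $\pi_2$ and an isomorphism on $\pi_6$.

Let $x\in KO^{-2}(M)$. After adding $h(1)$ if necessary, $x$ maps into the base component. It then has a primary invariant $e(x)\in H^2(M;\Z)$, which is additive and satisfies $2e(x)=c_1(\nu x)$. For a line bundle $\ell$ we have $e(h(\ell-1))=c_1(\ell)$, as one sees on $\PP^\infty$. Subtracting such a class makes $x$ trivial on the 5-skeleton. This proves the first claim, since there $H^6(M;\Z)=0$.

In the closed case, apply this to $x=\mu(L)-h(y)$. Here $e(x)$ is torsion, so the corrections do not change $\ch(\nu x)$. What remains is pulled back from $\pi_6(O/U)=\Z$ by a map $M\to S^6$ of degree one. Its multiplicity is $\int\ch_3(\nu x)$, which is even by (\ref{nu}) and the hypothesis. Finally, $h$ sends a generator of $\widetilde K(S^6)$ to twice a generator, again by (\ref{nu}).
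\end{proof}

Now let $M$ be a closed 6-manifold. We find $y$ in each parity.

\medskip\noindent\textbf{Odd type.} The type is $3$ on the nonempty closed set $S=\{\pi=0\}$ and $1$ elsewhere. Split $TM\oplus T^*M$ into $\mathcal{J}$-invariant positive and negative definite subbundles. Projection to $TM$ gives two almost complex structures $J_\pm$, and $L\cong T_+\oplus T_-$ with $T_\pm=(TM,J_\pm)$. On $S$ both equal $a$, so they define the same orientation. Both classes $c_1(T_\pm)$ reduce to $w_2$, so we can write
\[ c_1(T_\pm)=k\pm\delta,\qquad k,\delta\in H^2(M;\Z). \]

We claim that $k^2\delta=0$, which can be checked with real coefficients. Near $S$ we have $T_+\cong T_-$, so $\delta$ vanishes there. On $M\setminus S$, the line bundle $N=L\cap T^*_\C M$ is the conormal bundle of a transversely holomorphic foliation of complex codimension one. Thus $c_1(N)^2=0$ by Bott's vanishing theorem \cite{Bo}. Since $L/N\cong\operatorname{Ann}N$, we have $2k=c_1(L)=2c_1(N)$ there. So $\delta$ and $k^2$ vanish on two open sets that cover $M$, and the claim follows.

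Take $y=T_+-\ell$ with $c_1(\ell)=\delta$. The condition on $\ch_1$ holds. For a bundle of rank $3$,
\[ \ch_3=-\tfrac1{12}c_1^3+\tfrac14c_1p_1+\tfrac12c_3,\qquad p_1=c_1^2-2c_2, \]
and $T_+,T_-$ have the same $p_1$ and $c_3$. Therefore
\[ 2\ch_3(y)-\ch_3(L)=-\tfrac12k^2\delta-\tfrac12\delta^3+\tfrac12\delta p_1=k\delta^2-\delta c_2(T_+). \]
On a closed oriented 6-manifold, Wu's formula gives $w_4=w_2^2$ and $w_2\delta^2=Sq^2(\delta^2)=0$. Hence, modulo $2$,
\[ k\delta^2-\delta c_2(T_+)\equiv k\delta^2+\delta(k+\delta)^2\equiv w_2\delta^2+k^2\delta\equiv0. \]
Lemma \ref{criterion} applies.

\medskip\noindent\textbf{Even type.} The type is $0$ or $2$. Let $(X_0,D_0)$ be a connected complexification given by Theorem \ref{analytic}, and let $T$ be its holomorphic tangent sheaf. Near a point of $M$, transform $D_0$ by a holomorphic 2-form that removes the twist and makes the induced form on $\rho(D_0)$ nondegenerate at that point. The result is Poisson. So Weinstein's splitting theorem gives coordinates $z_1,\dots,z_6$ in which
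\[ D_0=e^C\big(\gr(f\,\partial_1\wedge\partial_2)\times T\C^4\big),\qquad f=f(z_1,z_2). \]
Up to a unit, $f^2$ is the determinant of $\rho:D_0\to T$. It is not identically zero, because the type is not constant. Write $f=g^2f_0$ with $f_0$ reduced. Then $g$ and $f_0$ are intrinsic up to units, so
\[ T'=\rho(D_0)+g\cdot\{v\in T:v(f_0)\in(f_0)\} \]
is a well-defined subsheaf of $T$ near $M$. By Saito \cite{Sa}, the vector fields on $\C^2$ tangent to the reduced curve $f_0=0$ have a local basis $v_1,v_2$ with $v_1\wedge v_2=f_0\,\partial_1\wedge\partial_2$. So $T'$ is locally free, with basis $gv_1,gv_2,\partial_3,\dots,\partial_6$.

Where $f\neq0$, $D_0$ is the graph of a globally defined meromorphic form $\eta$, locally $C\pm dz_1\wedge dz_2/f$. This form is holomorphic on $T'$. Consider the complex of vector bundles
\[ 0\to D_0\to T'\oplus T^*\to T'^*\to0, \]
whose last map is $(v,\xi)\mapsto\iota_v\eta-\xi|_{T'}$. The first map is fibrewise injective, since its composite with the map to $T\oplus T^*$ is. To check that the last is onto, we may assume $C=0$. Then $\eta(gv_1,gv_2)=\pm1$, and $dz_3,\dots,dz_6$ supply the rest of the dual basis. Counting ranks, the complex is exact. So $[L]-[T^*_\C M]=y-y^*$ with $y=T'|_M$, and Lemma \ref{criterion} applies. This proves Theorem \ref{dimension}(i).

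\subsection{Counterexamples}

Our examples use the twistor family of Lagrangians in $\C^3\oplus(\C^3)^*$; see \cite{GS} for related generalized complex structures. For $[z_0:z]\in\PP^3$, with $z\in\C^3$, put
\[ U_{[z_0:z]}=\{(z_0w-w_0z,\ \vol(z,w,\cdot)):(w_0,w)\in\C\oplus\C^3\}. \]
This is a holomorphic Lagrangian subbundle. For $z_0\neq0$ it is the graph of $\iota_z\vol/z_0$. As a bundle, $U\cong\ell\otimes(\C^4/\ell)$ with $\ell=\mathcal{O}(-1)$.

\begin{lemma}\label{P3}
The class $\mu(U)\in KO^{-2}(\PP^3)$ is not in the image of $h$, and it does not extend to $\PP^4$.
\end{lemma}

\begin{proof}
For $n=3,4$, the formula $\epsilon(\ell^k)=(k^3-k)/6$ defines an additive map from $K(\PP^n)=\Z[\ell^{\pm1}]/(\ell-1)^{n+1}$ to $\Z$, compatible with restriction. It satisfies $\epsilon(y^*)=-\epsilon(y)$, so it is even on all classes $y-y^*$. But $\nu\mu(U)=4\ell-\ell^2-3$ has $\epsilon=-1$. By (\ref{nu}), this proves the first claim.

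If $x$ were an extension to $\PP^4$, then $\nu(x)^*=-\nu(x)$. Since $\ell^{-2},\dots,\ell^2$ is a basis of $K(\PP^4)$, the class $\nu(x)$ would have the form $y-y^*$. This is the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}(ii)]
Let $Q=\operatorname{diag}(1,1,-2)$, let $\mathbb{T}$ be a compact complex torus covered by $\C^3$, and consider
\begin{align*}
\text{(a)}\quad M&=\PP^3\times\mathbb{T}, & D&=T^*\PP^3\oplus U_{[z_0:z]};\\
\text{(b)}\quad M&=\PP^1\times(\C^3\setminus0), & D&=T^*\PP^1\oplus U_{[\zeta_0:\zeta_1Qz]}.
\end{align*}
In both cases $U$ lies in the tangent plus cotangent bundle of the second factor. In (b), $[\zeta_0:\zeta_1]$ and $z$ are the coordinates on the two factors. On a dense open set, $D$ is given by the foliation by copies of the second factor, with the leafwise 2-form $\iota_z\vol/z_0$ or $(\zeta_1/\zeta_0)\iota_{Qz}\vol$. The first is constant on each leaf. The second is closed on each leaf because $\operatorname{tr}Q=0$. So $D$ is an untwisted holomorphic Dirac structure.

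Let $I$ be the complex structure of $M$, let $\omega_0$ be a K\"ahler form, and put $L=e^{i\omega_0}L_D$. Suppose that $(v,\xi)\in L$ is real. Then $\eta=\xi-i\iota_v\omega_0$ has type $(1,0)$, and $\eta(v)=0$ by isotropy. Hence $\eta(Iv)=0$, so $\omega_0(v,Iv)=0$ and $v=0$. Now $\xi$ is real and of type $(1,0)$, so it vanishes. Thus $L$ is generalized complex.

The symplectic leaves of $L$ are the leaves of $D$. In (a) they are translates of connected subgroups of $\mathbb{T}$. In (b) they are copies of $\C^3\setminus0$ or orbits of the complex flow of $Qz$. All have $\pi_2=0$. So the monodromy groups of \cite{CF} vanish and $\pi$ is integrable.

We have $\kappa(L)=\kappa(D)$. In (a) this class restricts to $\kappa(U)\neq0$ on $\PP^3$. In (b), deforming $Q$ to the identity shows that it restricts to $f^*\kappa(U)$ on $\PP^1\times S^5$, where $f(\zeta,z)=[\zeta_0:\zeta_1z]$.

Suppose that $f^*\kappa(U)=0$. Every class in $K(\PP^1\times S^5)$ is pulled back from $\PP^1$, so $f^*\mu(U)$ extends over $\PP^1\times\mathbb{B}$, where $\mathbb{B}\subset\C^3$ is the closed unit ball. Extend $f$ to
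\[ g:(\PP^1\times\mathbb{B},\PP^1\times S^5)\to(\PP^4,\PP^3),\qquad g(\zeta,z)=\big[\zeta_0:\zeta_1z:\zeta_1\sqrt{1-|z|^2}\big]. \]
It maps $\{\zeta_1\neq0,\ |z|<1\}$ homeomorphically onto $\PP^4\setminus\PP^3$. On quotients it is therefore the collapse of $S^2_+\wedge S^6$ onto its top cell. This collapse splits stably, so $g^*$ is injective on relative $KO$-groups. If $\partial$ denotes the coboundary, then $g^*\partial\mu(U)=\partial f^*\mu(U)=0$. Hence $\partial\mu(U)=0$ and $\mu(U)$ extends to $\PP^4$, contradicting Lemma \ref{P3}.

Example (b) has dimension $8$, and example (a) is compact of dimension $12$. Products with symplectic tori give the other dimensions.
\end{proof}

\section{Passing to groupoids}

\subsection{Hitchin groupoids and presymplectic groupoids}

As usual, spaces of arrows need not be Hausdorff. Let $L$ be a generalized complex structure with $\pi$ integrable, and let $\Sigma$ be the source-simply-connected groupoid of $A_L\cong T^*M$. We write $\vec\alpha$ for the right-invariant vector field of $\alpha\in\Gamma(A_L)$. The integration theorem for multiplicative 2-forms \cite{BCWZ}, applied to the real and imaginary parts of $u$, gives a unique multiplicative 2-form $\Omega_\Sigma$ with
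\begin{equation}\label{IM}
d\Omega_\Sigma=s^*H-t^*H,\qquad \iota_{\vec\alpha}\Omega_\Sigma=t^*u(\alpha).
\end{equation}
Its imaginary part is the symplectic form $\omega$. If $H=0$, then (\ref{matrix}) shows that $\Omega_\Sigma=i\omega-\omega_J$, where $(\omega,J)$ is the Hitchin pair of \cite{Cr}. We call $(\Sigma,\Omega_\Sigma)$ the \textbf{Hitchin groupoid} in the twisted case as well. The next lemma is the form in which we use the relation between $\omega+J^*\omega$ and $\sigma$ found in \cite{Cr}.

\begin{lemma}\label{hitchin}
$(\Sigma,s,t,\Omega_\Sigma)$ is a dual pair from $L$ to $L$.
\end{lemma}

\begin{proof}
The conditions on the dimension and on the kernels hold because $\omega$ is symplectic. By (\ref{IM}), the Dirac structures $t^!L$ and $e^{\Omega_\Sigma}s^!L$ have the same twist, and both contain the sections $(\vec\alpha,t^*u(\alpha))$.

At a unit $x$, these sections span an isotropic subspace $R$ that projects isomorphically onto a complement of $T_xM\otimes\C$. A Lagrangian containing $R$ is determined by its image in $R^\perp/R$, and this image is its pull-back to $T_xM$. Both pull-backs equal $L_x$, since $\Omega_\Sigma|_M=0$. So the two structures agree along the units. By Lemma \ref{flow}, the set where they agree is invariant under the flows of the $\vec\alpha$. The source fibres are connected, so this set is all of $\Sigma$.
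\end{proof}

A \textbf{holomorphic presymplectic groupoid} is a holomorphic Lie groupoid $\G\rightrightarrows X$ with $\dim\G=2\dim X$, a closed holomorphic 3-form $\Phi$ on $X$, and a multiplicative holomorphic 2-form $\Omega$ such that
\[ d\Omega=s^*\Phi-t^*\Phi,\qquad \ker ds\cap\ker dt\cap\ker\Omega=0\ \text{ in }T^{1,0}\G. \]
We call it \textbf{symplectic} if $\Omega$ is nondegenerate. The map $\alpha\mapsto(t_*\alpha,\iota_\alpha\Omega|_{TX})$ identifies its Lie algebroid with a holomorphic Dirac structure $D$ of twist $\Phi$, and $\G$ is symplectic if and only if $D$ is Poisson. This is proved in \cite{BCWZ}, by arguments that apply unchanged in the holomorphic category (see also \cite{BDN}).

The underlying real Lie algebroid of $\G$ is $A_{L_D}$. If $j:M\to X$ is a submanifold transverse to the orbits, then $\G|_M=s^{-1}(M)\cap t^{-1}(M)$ is a real Lie groupoid with algebroid $A_{j^!L_D}$. The restriction of $\Omega$ to it satisfies $\iota_{\vec\alpha}\Omega=t^*u(\alpha)$.

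\subsection{Extending the Hitchin groupoid}

\begin{theorem}\label{main}
Let $(M,L)$ be a generalized complex manifold with $\pi$ integrable, and let $(\Sigma,\Omega_\Sigma)$ be its Hitchin groupoid.
\begin{enumerate}
\item[(i)] There is a holomorphic presymplectic groupoid $(\G,\Omega)$, whose base $(X,D)$ is a Stein model of $(M,L)$, such that
\[ \G|_M=\Sigma,\qquad \Omega|_\Sigma=\Omega_\Sigma. \]
\item[(ii)] If $\kappa(L)=0$, in particular if $\dim M\leq6$, then $\G$ can be chosen symplectic.
\item[(iii)] If $\kappa(L)\neq0$, then $(\Sigma,\Omega_\Sigma)$ is not the restriction of any holomorphic symplectic groupoid to a submanifold transverse to the orbits. This occurs in every even dimension $\geq8$.
\end{enumerate}
Conversely, let $(\G,\Omega)$ be any holomorphic presymplectic groupoid and let $j:M\to X$ be a submanifold transverse to its orbits. If $j^*\Phi$ is real and $\im\Omega$ is nondegenerate on $\G|_M$, then $j^!L_D$ is a generalized complex structure whose Poisson bivector is integrated by $\G|_M$.
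\end{theorem}

\begin{proof}
Take a Stein model $(X,D)$ from Theorem \ref{model}, with $D$ Poisson if $\kappa(L)=0$. By Lemma \ref{spray}(ii), on a neighbourhood $X'$ of $M$ we have $L_D=e^Cr^!L$ with $C|_M=0$. Form the pull-back groupoid
\[ \G=X'\times_M\Sigma\times_MX'\rightrightarrows X',\qquad \Omega=\Omega_\Sigma+t^*C-s^*C. \]
The form $\Omega$ is multiplicative, and $(\G,\Omega)$ restricts to $(\Sigma,\Omega_\Sigma)$ over $M$. By Lemma \ref{hitchin} and (\ref{enlarge}), $\G$ is a dual pair from $L_D$ to $L_D$. Lemma \ref{NN} makes it a complex manifold, with $(0,1)$-bundle $\mathcal{K}$, on which $s,t,\Omega$ are holomorphic.

We check that the other structure maps are holomorphic. The composable pairs form a complex submanifold of $\G\times\G$. Let $(v,w)$ be a $(0,1)$-vector tangent to it, and let $m$ be the multiplication. Then $s_*m_*(v,w)=s_*w$ and $t_*m_*(v,w)=t_*v$ have type $(0,1)$, and
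\[ m^*\iota_{m_*(v,w)}\Omega=\iota_{(v,w)}(\pr_1^*\Omega+\pr_2^*\Omega)=0. \]
As $m$ is a submersion, $m_*(v,w)\in\mathcal{K}$. Inversion exchanges $s$ and $t$ and changes the sign of $\Omega$, so it preserves $\mathcal{K}$. The unit map is holomorphic because its composite with the holomorphic submersion $t$ is $g\mapsto gg^{-1}$.

If $v\in T^{1,0}\G$ is killed by $ds$, $dt$ and $\Omega$, then so is the real vector $v+\bar v$, and hence $v=0$. Thus $\G$ is a holomorphic presymplectic groupoid. For a $(1,0)$-vector $\alpha\in\ker ds$ at a unit, $(\alpha,\iota_\alpha\Omega)$ lies in $e^\Omega s^!L_D=t^!L_D$. So the Dirac structure induced by $\G$ is contained in $D$, and equals it by rank. Restricting $\G$ to a Stein neighbourhood of $M$ in $X'$ proves (i) and, with Theorem \ref{dimension}(i), also (ii).

For the converse, let $L'=j^!L_D$. A real element of $L'$ is an $\alpha\in A_{L'}$ with $\im u(\alpha)=0$. Then $\iota_\alpha\im\Omega=0$ on $\G|_M$, so $\alpha=0$. Hence $L'$ is generalized complex, and $\G|_M$ integrates $A_{L'}\cong T^*M$.

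For (iii), suppose that $(\Sigma,\Omega_\Sigma)$ is such a restriction, and again let $L'=j^!L_D$. Since $D$ is Poisson, the proof of (ii)$\Rightarrow$(i) in Theorem \ref{model} gives $\kappa(L')=0$. Comparing anchors and multiplicative forms gives $A_{L'}=A_L$. So $L'$ has no nonzero real elements, and it is the eigenbundle of a matrix (\ref{matrix}) with the same $\pi$ and $a$ as $L$. For fixed $\pi$ and $a$, the equation $\mathcal{J}^2=-1$ is affine in $\sigma$. Therefore $L$ and $L'$ are homotopic through Lagrangian subbundles, and $\kappa(L)=0$. The examples are those of Theorem \ref{dimension}(ii).
\end{proof}

\subsection{Final remarks}

\begin{remark}
The complexification $(X_0,D_0)$ is a holomorphic model of $e^BL$, and $D_0$ is the analytic continuation of the complex Lie algebroid $e^BL\cong L$. Applied to this model, the proof of Theorem \ref{main} gives a holomorphic groupoid integrating $D_0$ near $M$, which is the object proposed in \cite{We}. Its restriction to $M$ is $\Sigma$. This answers the question raised in \cite{Cr}. By the converse in Theorem \ref{main}, no such presymplectic groupoid exists when $\pi$ is not integrable, although $(X_0,D_0)$ still does.
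\end{remark}

\begin{remark}
The complexification is essentially unique. Given two gauges $(\mathcal{A}_k,B_k)$ on all of $M$, run the proof of Lemma \ref{patch} with $\chi=1$ and with $b$ small in the strong $C^1$ topology. This gives an analytic diffeomorphism $\phi:(M,\mathcal{A}_1)\to(M,\mathcal{A}_2)$ and an analytic 2-form $C$ with $\phi^!e^{B_2}L=e^Ce^{B_1}L$. So the germ of $(X_0,D_0)$ along $M$ is determined up to biholomorphism and transformation by a holomorphic 2-form.
\end{remark}

\begin{remark}
The noncompact example in dimension $8$ shows that the bound $\dim M\leq6$ is sharp. We do not know whether $\kappa$ can be nonzero on a \emph{compact} generalized complex manifold of dimension $8$ or $10$.
\end{remark}

\end{document}
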